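\documentclass[reqno,a4paper]{amsart}
\usepackage{times,enumerate,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rt}{\mathscr{T}}
\newcommand{\ru}{\mathscr{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cbu}{\mathcal{C}_{\mathrm b}^{\mathrm u}}
\newcommand{\cci}{\mathcal{C}_{\mathrm c}^{\infty}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vk}{\varkappa}
\newcommand{\Rae}{\R_{\mathrm{an},\exp}}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
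\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Essential Spectrum]{On the Essential Spectrum of Hamiltonians with O-minimal Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgescu and Nistor expressed the essential spectrum of an $N$-body Hamiltonian with asymptotically homogeneous interactions through its limits along half-lines. We show that both the $N$-body structure and the homogeneity can be dropped if half-lines are replaced by curves. To each o-minimal structure we attach a $C^*$-algebra strictly larger than theirs. An operator affiliated to it has a limit along every definable curve, and these limits determine its essential spectrum, which has at most one gap. The formula holds, with no closure, for Schr\"odinger operators with Dirichlet conditions on arbitrary definable open sets and with singular potentials of log-exp type. For semialgebraic domains and semialgebraic potentials bounded from below, polynomial curves suffice. O-minimality cannot be weakened: the open sets of a structure on the real field generate an o-minimal structure exactly when all its Dirichlet Laplacians have connected essential spectrum.
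\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $X=\R^n$ with $n\geq2$. On $L^2(X)$ we use the translations $(T_xf)(y)=f(y-x)$, the multiplication operators $u(q)$, the Fourier multipliers $v(p)$, and $\Delta=p^2$. We set $\tau_x(A):=T_x^*AT_x$. Let $\cbu(X)$ be the algebra of bounded uniformly continuous functions. For a translation invariant $C^*$-subalgebra $\mathcal A\subset\cbu(X)$, the crossed product $\mathcal A\rtimes X$ is realized as the closed span of the operators $u(q)v(p)$ with $u\in\mathcal A$ and $v\in\cc_0(X^*)$.

A \emph{structure} on the real field is a collection $\fS$ of subsets of the spaces $\R^m$ that contains the semialgebraic sets and is stable under Boolean operations, Cartesian products and linear projections. Its members, and the maps whose graphs are members, are called \emph{definable}. It is \emph{o-minimal} if every definable subset of $\R$ has finitely many connected components. The semialgebraic sets form the smallest example. A much larger one is $\Rae$, generated by $\exp$ and the restrictions of analytic functions to compact cubes \cite{DMM}.

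Fix an o-minimal structure $\fS$. Let $\ct(X)$ be the algebra of those $u\in\cbu(X)$ that are uniform limits of bounded definable functions. We call
\[
\rt(X):=\ct(X)\rtimes X
\]
the \emph{tame algebra}. Let $\Gamma$ be the set of \emph{definable curves}, by which we mean definable maps $\gamma:[1,\infty)\to X$ with $|\gamma(t)|\to\infty$ as $t\to\infty$. Each has a direction $e_\gamma:=\lim_{t\to\infty}\gamma(t)/|\gamma(t)|$. A self-adjoint operator is \emph{affiliated} to a $C^*$-algebra if its resolvent belongs to it. We allow self-adjoint operators that act in a closed subspace of $L^2(X)$; see Remark \ref{re:sa}.

\begin{theorem}\label{th:main}
Let $H$ be a self-adjoint operator affiliated to $\rt(X)$. For each $\gamma\in\Gamma$, the limit $\gamma.H:=\slim_{t\to\infty}T_{\gamma(t)}^*HT_{\gamma(t)}$ exists, is affiliated to $\rt(X)$, and commutes with the translations in the direction $e_\gamma$. We have
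\begin{equation}\label{eq:main}
\sigma_\ess(H)=\overline{\textstyle\bigcup_{\gamma\in\Gamma}\sigma(\gamma.H)},
\end{equation}
and $\R\setminus\sigma_\ess(H)$ is an interval, possibly empty. In particular, if $H$ is bounded from below, then $\sigma_\ess(H)$ is empty or a half-line.
\end{theorem}

The proof is in Subsection \ref{ss:quot}.

\subsection{}
Let $\ce(X)$ be the $C^*$-algebra generated by the algebras $\cc(\overline{X/Y})$ of continuous functions on $X/Y$ with uniform radial limits, $Y$ being any subspace of $X$. Put $\re(X):=\ce(X)\rtimes X$. The main theorem of Georgescu and Nistor \cite[Theorem 1.1]{GN} is \eqref{eq:main} for operators affiliated to $\re(X)$, with half-lines in place of curves. If $x'$ is the projection of $x$ on $Y^\perp$, then $\cc(\overline{X/Y})$ is generated by the constants and the components of the semialgebraic map $x'/(1+|x'|)$. Hence $\re(X)\subset\rt(X)$ for every $\fS$.

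For $\re(X)$, the closure is now known to be superfluous \cite{G,MP}. This is false for $\rt(X)$ in general (Example \ref{ex:closure}), but it stays true if one adds to $\ce(X)$ any finite set $F$ of bounded definable functions, continuous or not. Let $\ce_F(X)$ be the $C^*$-algebra generated by $\ce(X)$ and $F$. Let $\re_F(X)$ be the $C^*$-algebra generated by the operators $v(p)u(q)w(p)$ with $u\in\ce_F(X)$ and $v,w\in\cc_0(X^*)$.

\begin{theorem}\label{th:finite}
We have $\re_F(X)\subset\rt(X)$. If $H$ is any element of $\re_F(X)$, normal or not, or a self-adjoint operator affiliated to $\re_F(X)$, then
\begin{equation}\label{eq:plain}
\sigma_\ess(H)=\textstyle\bigcup_{\gamma\in\Gamma}\sigma(\gamma.H).
\end{equation}
\end{theorem}

The formula of \cite{GN} and its closure-free form are the case $F=\emptyset$ (Remark \ref{re:rays}). Formula \eqref{eq:plain} also holds for elliptic operators of any order with coefficients in $\ce_F(X)$ (Proposition \ref{pr:ell}).

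\subsection{}\label{ss:sing}
For second order operators we can allow boundaries and singularities. Let $\Omega\subset X$ be an open set, $g$ a real symmetric matrix function with $c\leq g\leq c^{-1}$ for some $c>0$, and $V:X\to\R$ a function, all three definable. Set $V_\pm:=1+\max(\pm V,0)$, so that $V=V_+-V_-$. With $\ch^1$ and $\ch^1_0$ the usual Sobolev spaces, let
\[
Q_+(u):=\int\big(\overline{\nabla u}\cdot g\nabla u+V_+|u|^2\big)\dd x,\qquad
\cg:=\{u\in\ch^1_0(\Omega):Q_+(u)<\infty\}.
\]
To define the operator, we make the standard assumption that, for some $0\le\theta<1$ and $\lambda\geq0$,
\begin{equation}\label{eq:rel}
\int V_-|u|^2\dd x\leq\theta Q_+(u)+\lambda\|u\|^2,\qquad u\in\cg .
\end{equation}
The closed form $Q(u):=Q_+(u)-\int V_-|u|^2\dd x$ then gives a self-adjoint operator $H=p\cdot gp+V$ in $L^2(\Omega)$.

A structure is \emph{polynomially bounded} if each of its functions of one variable is $O(t^N)$ at $+\infty$ for some $N$. We call a function \emph{elementary} if $\fS$ contains $\exp$ and the function is a composition of $\exp$, $\log$ (extended by zero), and functions definable in one polynomially bounded structure $\fR\subset\fS$. If $\fS=\Rae$, then \emph{every} definable function is elementary. Indeed, by \cite[Section 4]{DMM} it is given by finitely many such compositions, on pieces described by the signs of other such compositions, and the sign function is semialgebraic.

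\begin{theorem}\label{th:sing}
Let $H$ be as above, with $V$ bounded or elementary. Then $H$ is affiliated to $\rt(X)$ and \eqref{eq:plain} holds. In particular, $\sigma_\ess(H)$ is empty or a half-line.
\end{theorem}

No regularity of $\partial\Omega$, continuity of $g$, or local integrability of $V$ is assumed. The limits $\gamma.H$ are described in Subsection \ref{ss:form}. Their potentials are measures, which can be singular (Example \ref{ex:delta}). In the semialgebraic case there is a more concrete statement.

\begin{theorem}\label{th:poly}
Let $\Omega,g,V$ be semialgebraic, with $V$ bounded from below. Then $\gamma.H$ exists for every nonconstant polynomial map $\gamma:\R\to X$, and $\sigma_\ess(H)$ is the union of the sets $\sigma(\gamma.H)$ over these maps.
\end{theorem}

\subsection{}
The next result shows that o-minimality is the exact hypothesis.

\begin{theorem}\label{th:conv}
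For an arbitrary structure $\fS$ on the real field, the following are equivalent:
\begin{enumerate}[(i)]
\item the structure generated by the open sets of $\fS$ is o-minimal;
\item for every definable open $\Omega\subset X$, the essential spectrum of the Dirichlet Laplacian of $\Omega$ is empty or connected;
\item for every bounded, Lipschitz, definable $V:X\to\R$ and every $a\neq0$, the limit $\slim_{t\to\infty}T_{ta}^*(\Delta+V)T_{ta}$ exists.
\end{enumerate}
\end{theorem}

We add three comments on the scope of these theorems.
\begin{enumerate}
\item In Theorem \ref{th:poly}, neither half-lines nor curves of any fixed degree suffice (Example \ref{ex:degree}). In particular $\re(X)\neq\rt(X)$.
\item Theorem \ref{th:sing} covers $N$-body systems with Coulomb, Yukawa or hard-core interactions, as well as wells and walls that follow curved sets out to infinity.
\item One case remains open. We do not know whether Theorem \ref{th:sing} holds for an unbounded definable $V$ that is not elementary. This case does not occur in $\Rae$. The restriction is used only through Corollary \ref{co:int}.
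\end{enumerate}

\subsection{}
That the essential spectrum is determined by \emph{all} limits of translates, taken along subsequences or ultrafilters, is known in great generality \cite{HM,GI2,RRS,LaS,GI3}. Lindner and Seidel \cite{LiS} removed the closure from such formulas on $\mathbb Z^n$, and Georgescu \cite{G} did so on $\R^n$. We use his theorem. The contribution of \cite{GN} was to show that, for $\re(X)$, true limits along half-lines exist and suffice. The closure in that result was removed for finitely many subspaces in \cite{MNP} and in general in \cite{G,MP}. These are the closest earlier results we know, and they all rest on a family of linear subspaces.

Several of our tools come from model theory. The main one is the Marker--Steinhorn theorem \cite{MS}. Its use for limits of definable families is due to van den Dries \cite{DLim}, and Lemma \ref{lm:key} is a variant of his results. The invariance of $\gamma.H$ along $e_\gamma$ reflects the subgroup that Peterzil and Steinhorn \cite{PS} attach to a curve. The compactification behind $\ct(X)$ is the space of $\mu$-types of Peterzil and Starchenko \cite{PSt}. Section \ref{s:prim} adapts, uniformly in parameters, the use of logarithmic derivatives for asymptotic integration in Hardy fields of finite rank \cite{Ro}. For globally subanalytic functions, exact descriptions of parametric integrals are available \cite{CLR}. Finally, it is classical that subsequential limits of Dirichlet problems are given by measures \cite{DalM}. What we have to prove is that no subsequence is needed.

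\subsection{}
Sections \ref{s:cross} and \ref{s:def} prepare the operator theoretic and the o-minimal tools. Section \ref{s:tame} describes $\rt(X)$ and proves Theorems \ref{th:main} and \ref{th:finite}. Section \ref{s:prim} treats one dimensional integrals of elementary functions. It is applied in Section \ref{s:sing} to prove Theorems \ref{th:sing} and \ref{th:poly}. Section \ref{s:ex} contains the examples and the proof of Theorem \ref{th:conv}.

\section{Crossed products and ultrafilter limits}\label{s:cross}

Let $\ru(X):=\cbu(X)\rtimes X$ and let $M_k$ be multiplication by $\mathrm e^{\mathrm ik\cdot x}$. Let $X^\dagger$ be the set of ultrafilters on $X$ that contain no bounded set. For bounded $A$, the set $\sigma_\ess(A)$ consists of the $\lambda$ for which $A-\lambda$ is not Fredholm. We collect the known results that we use.

\begin{theorem}\label{th:known}\leavevmode
\begin{enumerate}[(i)]
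\item \cite{GI2} A bounded operator $A$ is in $\ru(X)$ if and only if $\|(T_x-1)A\|$, $\|(T_x-1)A^*\|$ and $\|[M_k,A]\|$ tend to zero as $x,k\to0$. In this case $x\mapsto\tau_x(A)$ is uniformly norm continuous.
\item \cite[Theorem 3.7]{GI3} Let $\mathscr A\subset\ru(X)$ be a $C^*$-subalgebra stable under all maps $A\mapsto T_xA$ and $A\mapsto M_kAM_k^*$. Then $\mathscr A=\mathcal A\rtimes X$, where $\mathcal A$ consists of the $u\in\cbu(X)$ such that $u(q)v(p),\bar u(q)v(p)\in\mathscr A$ for all $v\in\cc_0(X^*)$.
\item \cite{GI3,G} For $\vk\in X^\dagger$, the limit $\tau_\vk(A):=\slim_{a\to\vk}\tau_a(A)$ exists and defines an endomorphism of $\ru(X)$. An operator $A\in\ru(X)$ is compact if and only if $\tau_\vk(A)=0$ for all $\vk\in X^\dagger$.
\item \cite[Theorem 1.1]{G} If $A\in\ru(X)$, then $\sigma_\ess(A)=\bigcup_{\vk\in X^\dagger}\sigma(\tau_\vk(A))$.
\end{enumerate}
\end{theorem}

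\begin{remark}\label{re:sa}
If $H$ is self-adjoint in a closed subspace, we extend $\varphi(H)$, $\varphi\in\cc_0(\R)$, by zero on the orthogonal complement, and we compute spectra in the subspace. Every morphism from $\cc_0(\R)$ to the bounded operators arises in this way. As in \cite{GN}, $\slim H_t=K$ means that $\varphi(H_t)\to\varphi(K)$ strongly for all $\varphi$. A morphism $\tau$ acts on affiliated operators by $\varphi(\tau(H)):=\tau(\varphi(H))$. By spectral mapping, \eqref{eq:plain} holds for $H$ as soon as it holds for a resolvent of $H$.
\end{remark}

\begin{lemma}\label{lm:form}
Let $Q$ be a closed form whose domain is contained in $\ch^1(X)$ and stable under the $M_k$. Assume that $Q(u)\geq c\|u\|_{\ch^1}^2$ with $c>0$, and that $|Q(M_ku)-Q(u)|\leq C|k|Q(u)$ for $|k|\leq1$. Then the operator $H$ of $Q$ is affiliated to $\ru(X)$.
\end{lemma}

\begin{proof}
The self-adjoint operator $R=H^{-1}$ is bounded from $L^2$ to $\ch^1$, so $\|(T_x-1)R\|\to0$. For small $k$, comparison of forms gives $(1+C|k|)^{-1}R\leq M_k^*RM_k\leq(1-C|k|)^{-1}R$. Now apply Theorem \ref{th:known}(i).
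\end{proof}

\begin{lemma}\label{lm:gap}
Let $K$ be self-adjoint and affiliated to $\ru(X)$. If $K$ commutes with $T_{se}$ for some unit vector $e$ and all $s\in\R$, then $\R\setminus\sigma(K)$ is an interval.
\end{lemma}

\begin{proof}
Let $\lambda_1<\lambda_2$ lie outside $\sigma(K)$. The spectral projection $P$ of $K$ for $[\lambda_1,\lambda_2]$ belongs to $\ru(X)$. We must show that $P=0$. Let $E$ be the spectral measure of $e\cdot p$ and let $J$ be a bounded interval. The projections $P_k:=M_{ke}^*PM_{ke}$, $k\in\R$, commute with $E(J)$ and are norm continuous in $k$. So $\|P_kE(J)\|\in\{0,1\}$ is independent of $k$. It equals $\|PE(J+k)\|$, which tends to zero as $k\to\infty$, because this is true with any $u(q)v(p)$ in place of $P$. Hence $PE(J)=0$ for all $J$.
\end{proof}

\section{Definable families and their limits}\label{s:def}

We use freely the following basic facts from \cite{D}: monotonicity, $C^1$ cell decomposition, uniform finiteness, definable choice, and dimension theory. The last includes the inequality $\dim(\overline Z\setminus Z)<\dim Z$ for $Z\neq\emptyset$. We need two further results.

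\smallskip\noindent
\emph{Good directions} \cite[Chapter 7, \S4]{D}. If $S\subset X$ is definable and $\dim S<n$, then there is a unit vector $e$ such that every line parallel to $e$ meets $S$ in a finite set.

\smallskip\noindent
\emph{Definability of types over $\R$} \cite{MS}. If $\vk$ is an ultrafilter on $X$ and $Z\subset X\times\R^k$ is definable, then so is $\{z\in\R^k:\{a:(a,z)\in Z\}\in\vk\}$.

\begin{definition}
A \emph{funnel} for $\vk\in X^\dagger$ is a decreasing definable family $(\Theta_t)_{t\geq1}$ of sets $\Theta_t\in\vk$ with $\Theta_t\subset\{|a|\geq t\}$. A limit \emph{along the funnel} is a limit along the filter generated by the $\Theta_t$.
\end{definition}

Convergence along a funnel can be tested on sequences $a_j\in\Theta_j$. Finitely many funnels for $\vk$ can be intersected. By definable choice, every funnel admits a curve $\gamma\in\Gamma$ with $\gamma(t)\in\Theta_t$ for all $t$.

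In the next lemma we identify $[-\infty,\infty]$ with $[-1,1]$ by a semialgebraic homeomorphism.

\begin{lemma}\label{lm:key}
Let $f:X\times\R^k\to[-\infty,\infty]$ be definable and let $\vk\in X^\dagger$. Then $f_\vk(z):=\lim_{a\to\vk}f(a,z)$ is definable. There are a closed definable set $S\subset\R^k$ with $\dim S<k$ and a funnel for $\vk$ such that, on $\R^k\setminus S$, the function $f_\vk$ is continuous and $f(a,\cdot)\to f_\vk$ locally uniformly along the funnel.
\end{lemma}

\begin{proof}
We may assume $|f|\leq1$. The formula $f_\vk(z)=\inf\{v:\{a:f(a,z)<v\}\in\vk\}$ and the definability of types show that $f_\vk$ is definable. In particular, for a definable family of sets $Z_a\subset\R^l$, the set $Z_\vk:=\{z:\lim_{a\to\vk}\dist(z,Z_a)=0\}$ is definable.

We claim that $\dim Z_\vk<l$ if $\dim Z_a<l$ for all $a$. Otherwise $Z_\vk$ contains a closed ball $B$. By compactness, for each $r>0$ there is $a(r)$ such that every point of $B$ is within distance $r$ of $Z_{a(r)}$. We may take $a(r)$ definable. The set $Z=\{(r,z):r>0,\ z\in Z_{a(r)}\}$ has dimension at most $l$, while $\overline Z\setminus Z$ contains $\{0\}\times B$. This is impossible.

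Apply the claim to the set $D_a$ of discontinuities of $f(a,\cdot)$ and to its graph $G_a$. We get $\dim D_\vk<k$ and $\dim G_\vk\leq k$. Let $S$ be the closure of the union of $D_\vk$ and the set of points over which $G_\vk$ has an infinite fiber. Then $\dim S<k$.

Let $z\notin S$ and $\varepsilon>0$. Suppose that $\{a:\sup_Bf(a,\cdot)>f_\vk(z)+\varepsilon\}\in\vk$ for every ball $B$ centered at $z$. For small $B$, the set of $a$ such that $f(a,\cdot)$ is continuous on $B$ is also in $\vk$. So, if $f_\vk(z)<v<f_\vk(z)+\varepsilon$, the set of $a$ such that $f(a,\cdot)$ takes the value $v$ on $B$ is in $\vk$. Thus $(z,v)\in G_\vk$ for all these $v$, which contradicts $z\notin S$. The same argument applies to $\inf_B$. Hence, for some ball $B$ centered at $z$,
\[
\{a:\textstyle\sup_B|f(a,\cdot)-f_\vk(z)|\leq\varepsilon\}\in\vk .
\]
It follows that $f_\vk$ is continuous off $S$, and that $f(a,\cdot)\to f_\vk$ along $\vk$ uniformly on each compact set $K_t:=\{z:|z|\leq t,\ \dist(z,S)\geq1/t\}$. The required funnel is
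\[
\Theta_t:=\{a:|a|\geq t\text{ and }|f(a,z)-f_\vk(z)|\leq1/t\text{ for all }z\in K_t\}.\qedhere
\]
\end{proof}

\section{The tame algebra}\label{s:tame}

\subsection{Limits along curves}\label{ss:quot}
For ultrafilters on $X$, write $\vk\equiv\vk'$ if they contain the same definable sets.

\begin{lemma}\label{lm:SW}
A function $u\in\cbu(X)$ is in $\ct(X)$ if and only if $\lim_\vk u=\lim_{\vk'}u$ whenever $\vk\equiv\vk'$ in $X^\dagger$.
\end{lemma}

\begin{proof}
The limit of a bounded real definable function along $\vk$ is determined by which of its sublevel sets are in $\vk$. This proves necessity. Conversely, assume the condition. It also holds for equivalent ultrafilters outside $X^\dagger$, since these converge to the same point of $X$. View bounded functions on $X$ as continuous functions on the compact space of all ultrafilters. Then $u$ takes equal values at any two points that are not separated by the indicator function of a definable set. By the Stone--Weierstrass theorem, $u$ is in the closed span of these indicator functions.
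\end{proof}

\begin{proposition}\label{pr:char}
An operator $A\in\ru(X)$ is in $\rt(X)$ if and only if $\tau_\vk(A)=\tau_{\vk'}(A)$ whenever $\vk\equiv\vk'$ in $X^\dagger$.
\end{proposition}

\begin{proof}
The operators with this property form a $C^*$-algebra $\mathscr A$. Since $\tau_a$ commutes with the maps $A\mapsto T_xA$ and $A\mapsto M_kAM_k^*$, Theorem \ref{th:known}(ii) gives $\mathscr A=\mathcal A\rtimes X$. For $u\in\cbu(X)$ we have $\tau_\vk(u(q)v(p))=u_\vk(q)v(p)$, where $u_\vk(x):=\lim_{a\to\vk}u(a+x)$. So $u\in\mathcal A$ if and only if $u_\vk=u_{\vk'}$ whenever $\vk\equiv\vk'$. By Lemma \ref{lm:SW} and the translation invariance of $\ct(X)$, this means $\mathcal A=\ct(X)$.
\end{proof}

\begin{theorem}\label{th:quot}
For $\gamma\in\Gamma$ and $A\in\rt(X)$, the limit $\gamma.A=\tau_\gamma(A):=\slim_{t\to\infty}\tau_{\gamma(t)}(A)$ exists and commutes with all $T_{se_\gamma}$, $s\in\R$. The map $\tau_\gamma$ is an endomorphism of $\rt(X)$. The operator $A$ is compact if and only if $\tau_\gamma(A)=0$ for all $\gamma\in\Gamma$.
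\end{theorem}

\begin{proof}
By o-minimality, a definable set either contains a tail of $\gamma$ or is disjoint from one. Hence all ultrafilters that contain the tails of $\gamma$ are equivalent. By Proposition \ref{pr:char} they give the same limit, so $\tau_\gamma(A)$ exists and $\tau_\gamma$ is a morphism. If $w$ is bounded and definable, so is $x\mapsto\lim_tw(\gamma(t)+x)$. Therefore $\tau_\gamma$ preserves $\ct(X)$ and $\rt(X)$.

We may reparametrize $\gamma$ so that $|\gamma(t)|=t$ for large $t$. By monotonicity, each component of $\gamma'$ has a limit in $[-\infty,\infty]$, and l'H\^opital's rule gives $\gamma'(t)\to e_\gamma$. Thus $\gamma(t+s)-\gamma(t)\to se_\gamma$. Since $x\mapsto\tau_x(A)$ is uniformly continuous, $\tau_{se_\gamma}(\tau_\gamma(A))=\tau_\gamma(A)$.

If $A$ is compact, then $\tau_\gamma(A)=0$ by Theorem \ref{th:known}(iii). If it is not, then there are $\vk\in X^\dagger$ and $f_1,f_2\in L^2(X)$ such that $u(x):=\langle f_1,\tau_x(A)f_2\rangle$ has limit $1$ along $\vk$. By Proposition \ref{pr:char} and Lemma \ref{lm:SW}, $u\in\ct(X)$. Choose a definable $w$ with $|u-w|\leq1/4$. The definable set $\{|w|>1/2\}$ is unbounded, so it contains a curve $\gamma\in\Gamma$. On this curve $|u|\geq1/4$, and hence $\tau_\gamma(A)\neq0$.
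\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The assertions about $\gamma.H$ follow from Theorem \ref{th:quot} and Remark \ref{re:sa}. A function $\varphi\in\cc_0(\R)$ vanishes on $\sigma_\ess(H)$ if and only if $\varphi(H)$ is compact. By Theorem \ref{th:quot}, this holds if and only if $\varphi$ vanishes on every $\sigma(\gamma.H)$. This proves \eqref{eq:main}. Consequently, $\R\setminus\sigma_\ess(H)$ is the interior of the intersection of the sets $\R\setminus\sigma(\gamma.H)$, which are intervals by Lemma \ref{lm:gap}.
\end{proof}

\begin{remark}\label{re:puiseux}
A semialgebraic curve $\gamma$ has a Puiseux expansion at infinity. So $\gamma(t^N)=\gamma_0(t)+o(1)$ for some $N$ and some nonconstant polynomial map $\gamma_0$. By uniform continuity, $\tau_\gamma=\tau_{\gamma_0}$. Thus, for the semialgebraic structure, only polynomial curves are needed in Theorems \ref{th:main} and \ref{th:finite}.
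\end{remark}

\subsection{Strictly tame operators}

\begin{definition}
An operator $A\in\ru(X)$ is \emph{strictly tame} if each $\vk\in X^\dagger$ has a funnel along which $\tau_a(A)$ converges weakly.
\end{definition}

\begin{proposition}\label{pr:strict}
If $A$ is strictly tame, then $A\in\rt(X)$ and $\sigma_\ess(A)=\bigcup_{\gamma\in\Gamma}\sigma(\gamma.A)$.
\end{proposition}

\begin{proof}
Let $(\Theta_t)$ be such a funnel for $\vk$. The limit along it is $\tau_\vk(A)$. If $\vk'\equiv\vk$, then $\vk'$ contains each $\Theta_t$, so $\tau_{\vk'}(A)=\tau_\vk(A)$. Thus $A\in\rt(X)$ by Proposition \ref{pr:char}. If $\gamma(t)\in\Theta_t$, then $\gamma.A=\tau_\vk(A)$. So the operators $\gamma.A$ are exactly the operators $\tau_\vk(A)$, and Theorem \ref{th:known}(iv) applies.
\end{proof}

\begin{lemma}\label{lm:EF}
Each $\vk\in X^\dagger$ has a funnel along which $u(a+q)$ converges strongly for all $u\in\ce_F(X)$.
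\end{lemma}

\begin{proof}
It suffices to treat a self-adjoint set of generators. For the real and imaginary parts of the functions $f\in F$, apply Lemma \ref{lm:key} to $f(a+x)$ and use dominated convergence.

For $\ce(X)$ we use the flag of directions that labels a character in \cite{GN}. Put $a^{(0)}:=a$. As long as $|a^{(i-1)}|\to\infty$ along $\vk$, let $e_i:=\lim_\vk a^{(i-1)}/|a^{(i-1)}|$ and let $a^{(i)}$ be the projection of $a$ on $\{e_1,\dots,e_i\}^\perp$. The process stops at some $k\geq1$, with $a^{(k)}$ converging to a point $b$. The sets
\[
\Theta_t:=\{a:\ e_i\cdot a\geq t(1+|a^{(i)}|)\text{ for }1\le i\leq k,\ \ |a^{(k)}-b|\leq1/t\}
\]
form a funnel for $\vk$. Let $\pi_Y:X\to X/Y$ be a quotient map. If $e_1,\dots,e_k\in Y$, then $\pi_Y(a)\to\pi_Y(b)$ along the funnel. Otherwise, let $i$ be the first index with $e_i\notin Y$. Then $\pi_Y(a)$ goes to infinity in the direction of $\pi_Y(e_i)$. In both cases $u(a+x)$ converges for all $x\in X$ and $u\in\cc(\overline{X/Y})$. It remains to intersect the finitely many funnels.
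\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
The generators of $\re_F(X)$ are in $\ru(X)$ by Theorem \ref{th:known}(i). The operators $A$ such that $\tau_a(A)$ and $\tau_a(A^*)$ converge strongly along the funnel of Lemma \ref{lm:EF} form a $C^*$-algebra, which contains these generators. So every element of $\re_F(X)$ is strictly tame. Now use Proposition \ref{pr:strict} and Remark \ref{re:sa}.
\end{proof}

\begin{remark}\label{re:rays}
We have $\re_\emptyset(X)=\re(X)$. Given $\gamma\in\Gamma$, let $\alpha(t):=te_\gamma$. Then $\tau_\gamma=\tau_\gamma\tau_\alpha$ on $\re(X)$. Indeed, let $u\in\cc(\overline{X/Y})$. If $e_\gamma\in Y$, then $\tau_\alpha$ fixes $u$. If not, $\tau_\alpha$ and $\tau_\gamma$ send $u$ to the same constant. Hence $\sigma(\gamma.H)\subset\sigma(\alpha.H)$, and \eqref{eq:plain} reduces to the union over half-lines.
\end{remark}

\begin{proposition}\label{pr:ell}
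The following operators are affiliated to $\rt(X)$ and satisfy \eqref{eq:plain}:
\begin{enumerate}[(i)]
\item $h(p)+u(q)$, where $h:X^*\to\R$ is continuous and proper and $u\in\ce_F(X)$ is real;
\item the operator defined by a symmetric $L=\sum_{|\mu|,|\nu|\leq m}p^\mu g_{\mu\nu}p^\nu$, where $m\geq1$, $g_{\mu\nu}\in\ce_F(X)$, and $L+\lambda$ is coercive on $\ch^m$ for some $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i), write $(h-z)^{-1}$ as a product of two functions in $\cc_0(X^*)$. For large $\operatorname{Im}z$, the Neumann series shows that the resolvent is in $\re_F(X)$. In case (ii), Lemma \ref{lm:form} gives $(L+\lambda)^{-1}\in\ru(X)$. Along the funnel of Lemma \ref{lm:EF}, the operators $\tau_a(L)+\lambda:\ch^m\to\ch^{-m}$ converge strongly and are uniformly coercive. So their inverses converge strongly, and $(L+\lambda)^{-1}$ is strictly tame.
\end{proof}

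\section{Approximate primitives}\label{s:prim}

An unbounded potential may concentrate near a hypersurface. Its limit then depends on its integrals across the hypersurface. These integrals are usually not definable, so Lemma \ref{lm:key} does not apply to them directly. We show that they are products of a definable function and an average of a definable function lying between two positive constants.

\begin{lemma}\label{lm:poly}
Let $\fR$ be o-minimal and polynomially bounded, and let $Z\subset\R^N$ be $\fR$-definable with $\dim Z<N$. Then, for all large $M$, the set $Z$ is disjoint from
\[
\Xi^N_M:=\{\rho\in\R^N:\ \rho_N\geq M\text{ and }\rho_{k-1}\geq\rho_k^M\text{ for }2\leq k\leq N\}.
\]
\end{lemma}

\begin{proof}
We prove this by induction on $N$, together with the following assertion: if $\psi:\R^N\to\R$ is $\fR$-definable, then $|\psi(\rho)|<\rho_1^M$ on $\Xi_M^N$ for all large $M$. Both are clear for $N=1$. Let $N>1$ and write $\rho=(\rho_1,\rho')$.

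Polynomial bounds are uniform in definable families \cite[Section 4]{DM}: there are $M_0$ and an $\fR$-definable $\psi_1$ such that $|\psi(\rho)|\leq\rho_1^{M_0}$ whenever $\rho_1>\psi_1(\rho')$. By induction, $\psi_1(\rho')<\rho_2^M\leq\rho_1$ on $\Xi^N_M$ for large $M$. This proves the assertion.

The set of $\rho'$ over which $Z$ has an infinite fiber has dimension less than $N-1$, so it misses $\Xi_M^{N-1}$ for large $M$. The maximum of a finite nonempty fiber is an $\fR$-definable function of $\rho'$. For large $M$ it is therefore less than $\rho_2^M\leq\rho_1$ on $\Xi_M^N$.
\end{proof}

Say that a property of $(b,s)\in\R^m\times\R$ holds \emph{generically} if, for each $b$, it fails for only finitely many $s$.

\begin{proposition}\label{pr:prim}
Let $f:\R^m\times\R\to[1,\infty)$ be definable, and either bounded or elementary. Then there are a definable $G$ and a constant $C$ such that $C^{-1}f\leq|\partial_sG|\leq Cf$ generically.
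\end{proposition}

\begin{proof}
If $f$ is bounded, take $G=s$. Let $f$ be elementary. Undefined quotients and derivatives are set equal to zero.

\emph{Step 1: a class stable under differentiation.} We can write $f=P\circ\Phi$, where $P$ is $\fR$-definable and $\Phi=(b,s,\phi_1,\dots,\phi_l)$ takes values in some $\R^d$. Here each $\phi_i$ is $\exp$ or $\log$ of an $\fR$-definable function of the preceding components. Let $\mathcal K$ be the class of definable functions that are generically equal to $P'\circ\Phi$ for some $\fR$-definable $P'$. It is stable under sums, products and quotients.

It is also stable under $\partial_s$. Indeed, given $P'$, take a decomposition into $\fR$-definable $C^1$ cells on which $P'$ is $C^1$. The gradient $\nabla P'$ along the cells is $\fR$-definable. Off finitely many points, the curve $\Phi(b,\cdot)$ is $C^1$ and stays locally in one cell. Hence
\[
\partial_s(P'\circ\Phi)=(\nabla P'\circ\Phi)\cdot\partial_s\Phi\quad\text{generically.}
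\]
Applying this formula to the initial segments of $\Phi$, we get $\partial_s\phi_i\in\mathcal K$ by induction on $i$. The formula then gives $\partial_s(P'\circ\Phi)\in\mathcal K$.

\emph{Step 2: logarithmic derivatives.} Put $D:=f^{-1}\partial_s$ and
\[
w_0:=s,\qquad w_{k+1}:=Dw_k/w_k,\qquad r_k:=w_{k+1}/w_k .
\]
By Step 1, $w_k=P_k\circ\Phi$ generically, with $P_k$ definable in $\fR$. Let $N:=2d+1$ and define $\Psi:\R^{2d}\to\R^N$ by
\[
\Psi_k(\zeta,\zeta'):=\max\big(|P_k(\zeta)/P_k(\zeta')|,\,|P_k(\zeta')/P_k(\zeta)|\big),\qquad 1\leq k\leq N.
\]
Its image has dimension less than $N$. By Lemma \ref{lm:poly}, we can fix $M\geq2$ such that the image misses $\Xi_M^N$.

Take a cell decomposition of $\R^m\times\R$. Cells with finite fibers over $\R^m$ can be ignored. The others, which we call bands, have open intervals $J_b$ as fibers. We may assume that on each band:
\begin{itemize}
\item $f,w_0,\dots,w_{N+2}$ are $C^1$ in $s$ and have constant sign, possibly zero;
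\item $w_k=P_k\circ\Phi$ for $k\leq N$;
\item each $|r_k|$, $k\leq N+1$, stays in one of the intervals $[0,1/M)$, $[1/M,2]$, $(2,\infty)$.
\end{itemize}
It suffices to find $G$ on one band. There are two favourable situations.
\begin{enumerate}[(A)]
\item Some $|r_k|$ lies in $[1/M,2]$. Then $G:=1/w_k$ works, because $DG=-r_k$.
\item For some $k\geq1$, $w_k\neq0$ and $|w_k(b,s)/w_k(b,s')|$ is bounded uniformly in $b$ and $s,s'\in J_b$. Choose $s_b\in J_b$ definably. Then $G:=\log|w_{k-1}|/w_k(b,s_b)$ works, because $DG=w_k(b,s)/w_k(b,s_b)$.
\end{enumerate}

\emph{Step 3: one of them occurs.} The functions $w_0=s$ and $w_1=1/(sf)$ do not vanish on a band. If some $w_k$ with $k\leq N+2$ vanishes, take the first one. Then $w_{k-1}$ is independent of $s$, and (B) holds. So assume that none vanishes and that (A) fails.

Suppose that $|r_k|>2$ for some $k$ with $2\leq k\leq N$. We compute
\[
D(1/r_k)=\frac{w_k}{w_{k+1}}(w_{k+1}-w_{k+2})=(1-r_{k+1})\,D\log|w_{k-1}| .
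\]
Since (A) fails, $|1-r_{k+1}|\geq1/2$. Thus $1/r_k$ is monotone on $J_b$, with values in an interval of length $1/2$. So $\log|w_{k-1}|$ varies by at most $1$ on $J_b$, and (B) holds.

There remains the case $|r_k|<1/M$ for $2\leq k\leq N$. For $s<s'$ in $J_b$, let $\rho:=\Psi(\Phi(b,s),\Phi(b,s'))$. Since $w_{k+1}$ has constant sign,
\[
\log\rho_k=\int_s^{s'}|w_{k+1}|f\dd\xi\leq\frac1M\int_s^{s'}|w_k|f\dd\xi=\frac1M\log\rho_{k-1},\qquad 2\leq k\leq N .
\]
But $\rho\notin\Xi_M^N$, so $\rho_N<M$. This is (B) with $k=N$.
\end{proof}

\begin{corollary}\label{co:int}
For $f$ as in Proposition \ref{pr:prim}, there are definable functions $\Lambda$ with values in $[0,\infty]$ and $\eta$ with values in $[C^{-1},C]$ such that
\[
\int_s^{s'}f(b,\xi)\dd\xi=\Lambda(b,s,s')\int_0^1\eta(b,s,s',r)\dd r,\qquad s\leq s'.
\]
\end{corollary}

\begin{proof}
Let $\Lambda(b,s,s'):=\int_s^{s'}|\partial_\xi G(b,\xi)|\dd\xi$. The function $G(b,\cdot)$ is $C^1$ and monotone between a bounded number of points, which depend definably on $b$. So $\Lambda$ is a sum of boundedly many absolute increments of $G$, and is definable. If $\Lambda$ is $0$ or $\infty$, take $\eta=1$. Otherwise substitute $r=\Lambda(b,s,\xi)/\Lambda(b,s,s')$, and let $\eta$ be the value of $f/|\partial_\xi G|$ at $\xi$. At the finitely many exceptional points, and for $r\notin[0,1]$, put $\eta=1$.
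\end{proof}

\section{Singular interactions}\label{s:sing}

Let $H$ be as in Theorem \ref{th:sing} and put $R:=(H+\lambda)^{-1}$. By \eqref{eq:rel}, $Q+\lambda\geq(1-\theta)Q_+$, so Lemma \ref{lm:form} gives $R\in\ru(X)$. By Proposition \ref{pr:strict}, Theorem \ref{th:sing} will follow if $R$ is strictly tame. We fix $\vk\in X^\dagger$ and construct a funnel along which $\tau_a(R)$ converges.

We use some standard potential theory \cite{AH}. A set of zero $\ch^1$-capacity is called polar, and ``q.e.'' means outside a polar set. Every $C^1$ submanifold of codimension at least $2$ is polar, and hence so is every definable set of dimension at most $n-2$. Each $v\in\ch^1(X)$ has a quasi-continuous representative, which we use in integrals against measures. For $U$ open, $v\in\ch_0^1(U)$ if and only if this representative vanishes q.e.\ outside $U$ \cite[Theorem 9.1.3]{AH}.

\subsection{The funnel}\label{ss:funnel}
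Let $W:=V_++V_-$ on $\Omega$ and $W:=\infty$ outside $\Omega$. Apply Lemma \ref{lm:key} to $W(a+x)$ and to the entries of $g(a+x)$. We obtain a funnel, limits $W_\vk$ and $g_\vk$, and a closed definable set $S$ with $\dim S<n$, off which the limits are continuous and locally uniform. We enlarge $S$ by the boundary of $\{W_\vk=\infty\}$. By the good directions lemma, we can choose orthonormal coordinates $x=(y,s)\in\R^{n-1}\times\R$ such that every vertical line meets $S$ in a finite set.

For $z=(y,s,s')\in\R^{n+1}$, let $[z]$ be the closed segment with ends $(y,s)$ and $(y,s')$. Let $I_\pm(a,z)$ be the integral of $V_\pm$ over $a+[z]$, with respect to length, if $a+[z]\subset\Omega$. Otherwise let $I_\pm(a,z):=\infty$. By Corollary \ref{co:int},
\begin{equation}\label{eq:I}
I_\pm(a,z)=\Lambda_\pm(a,z)\int_0^1\eta_\pm(a,z,r)\dd r,
\end{equation}
with $\Lambda_\pm$ and $\eta_\pm$ definable and $C^{-1}\leq\eta_\pm\leq C$. Apply Lemma \ref{lm:key} to these four functions and intersect all the funnels. Call the result $(\Theta_t)$. Let $S'\subset\R^{n+1}$ be the union of the exceptional sets of $\Lambda_+$ and $\Lambda_-$, so that $\dim S'\leq n$. From \eqref{eq:I} and dominated convergence we get:
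\begin{enumerate}[(a)]
\item for almost every $z$, $I_\pm(a,z)$ has a limit $I_{\pm,\vk}(z)\in[0,\infty]$ along the funnel;
\item if $z\notin S'$, then either $(I_++I_-)(a,z)\to\infty$ along the funnel, or $I_++I_-$ is bounded on $\Theta_t\times O$ for some $t$ and some neighborhood $O$ of $z$.
\end{enumerate}

\subsection{The limit form}\label{ss:form}
Call a cylinder $B=B'\times(s_1,s_2)$, with $B'$ an open ball, \emph{good} if $I_\pm(a,y,s_1,s_2)$ are bounded for $(a,y)\in\Theta_t\times B'$, for some $t$. In that case $a+B\subset\Omega$ for $a\in\Theta_t$. Let $U$ be the union of the good cylinders. It is open, and it is definable by \eqref{eq:I}.

Let $x\notin S$. If $W_\vk(x)<\infty$, then $x\in U$. If $W_\vk(x)=\infty$, then $W(a+\cdot)\to\infty$ uniformly on a neighborhood of $x$, which therefore meets no good cylinder. Thus
\begin{equation}\label{eq:bdry}
U\setminus S=\{W_\vk<\infty\}\setminus S\qquad\text{and}\qquad\partial U\subset S .
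\end{equation}

Fix a sequence $a_j\in\Theta_j$. An index $j$ will denote translation by $a_j$; for instance $\Omega_j=\Omega-a_j$ and $V_{\pm,j}=V_\pm(a_j+\cdot)$. In a good cylinder $B$, choose $s_0\in(s_1,s_2)$ such that (a) holds at $(y,s_0,s)$ for almost every $(y,s)$. The functions
\[
P_j^\pm(y,s):=\int_{s_0}^sV_{\pm,j}(y,\xi)\dd\xi
\]
are uniformly bounded on $B$ for large $j$. They converge almost everywhere, hence in $L^2(B)$, to bounded functions $P^\pm$ that do not depend on the sequence. For $\chi\in\cci(B)$ and $v\in\ch^1(X)$, integration by parts on vertical lines gives
\begin{equation}\label{eq:parts}
\int V_{\pm,j}\chi v\dd x=-\int P_j^\pm\,\partial_s(\chi v)\dd x .
\end{equation}
So the $V_{\pm,j}$ converge as distributions on $U$ to positive Radon measures $\mu_\pm\geq\mathrm dx$, with $\mu_\pm=\partial_sP^\pm$ on $B$. For $v\in\cci(X)$ we have
\begin{equation}\label{eq:trace}
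\int|\chi v|^2\dd\mu_\pm=-\int P^\pm\,\partial_s|\chi v|^2\dd x\leq C_\chi\|v\|_{\ch^1}^2 .
\end{equation}
Hence $\mu_\pm$ vanish on polar sets. By density, both the bound in \eqref{eq:trace} and the identity $\int\chi v\dd\mu_\pm=-\int P^\pm\partial_s(\chi v)\dd x$ extend to all $v\in\ch^1(X)$. With \eqref{eq:parts} and a partition of unity, we obtain
\begin{equation}\label{eq:conv}
\int V_{\pm,j}\chi v_j\dd x\to\int\chi v\dd\mu_\pm
\quad\text{if }\chi\in\cci(U)\text{ and }v_j\to v\text{ weakly in }\ch^1(X).
\end{equation}

Let $\cg_\vk:=\ch_0^1(U)\cap L^2(\mu_+)$. This is a Hilbert space for the form
\[
Q_{+,\vk}(v):=\int\overline{\nabla v}\cdot g_\vk\nabla v\dd x+\int|v|^2\dd\mu_+ .
\]
The space $\cci(U)$ is dense in it. To see this, it suffices to approximate $v\geq0$. Choose real $\chi_k\in\cci(U)$ converging to $v$ in $\ch^1$ and q.e. The functions $\min(v,\max(\chi_k,0))$ converge to $v$ in $\ch^1$, and in $L^2(\mu_+)$ by dominated convergence. They have compact support in $U$, so by \eqref{eq:trace} they are limits in $\cg_\vk$ of their mollifications.

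Each $\chi\in\cci(U)$ belongs to $\cg_j$ for large $j$. Passing to the limit in the translates of \eqref{eq:rel}, we get
\[
\int|\chi|^2\dd\mu_-\leq\theta Q_{+,\vk}(\chi)+\lambda\|\chi\|^2,
\]
and this extends to $\cg_\vk$ by density. Thus $Q_\vk(v):=Q_{+,\vk}(v)-\int|v|^2\dd\mu_-$ is a closed form on $\cg_\vk$, with $Q_\vk+\lambda\geq(1-\theta)Q_{+,\vk}$. Let $H_\vk$ be its operator in $L^2(U)$. It does not depend on the sequence $(a_j)$.

\subsection{Convergence of the resolvents}

\begin{proof}[Proof of Theorem \ref{th:sing}]
Let $f\in L^2(X)$ and $u_j:=\tau_{a_j}(R)f$. By \eqref{eq:rel},
\begin{equation}\label{eq:energy}
\sup_j\int\big(|\nabla u_j|^2+(V_{+,j}+V_{-,j})|u_j|^2\big)\dd x<\infty .
\end{equation}
Let $u$ be the weak limit in $\ch^1(X)$ of a subsequence. It suffices to show that $u=(H_\vk+\lambda)^{-1}f$.

We first prove that $u\in\ch_0^1(U)$. For the moment, use representatives that are continuous on almost every vertical line. By Rellich's theorem we may assume that $u_j(y,\cdot)\to u(y,\cdot)$ in $L^2_{\mathrm{loc}}(\R)$ for almost every $y$. Almost every $y$ then has the following three properties:
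\begin{itemize}
\item the fiber $S'_y\subset\R^2$ has empty interior;
\item $u_j(y,s)=0$ whenever $(y,s)\notin\Omega_j$;
\item along a subsequence depending on $y$, $u_j(y,\cdot)\to u(y,\cdot)$ locally uniformly, and $\int(V_{+,j}+V_{-,j})|u_j|^2\dd s$ is bounded on the line over $y$.
\end{itemize}
The first holds because $\dim S'\leq n$, and the second because $u_j\in\ch_0^1(\Omega_j)$. The third follows from \eqref{eq:energy}, Fatou's lemma, and the compact embedding of $\ch^1$ in the continuous functions on a bounded interval.

Take such a $y$ and suppose that $u(y,s)\neq0$. Then there are $s_1<s<s_2$ and $\delta>0$ such that $z:=(y,s_1,s_2)\notin S'$ and $|u_j|\geq\delta$ on $[z]$ for all large $j$ in the subsequence. For these $j$ we have $[z]\subset\Omega_j$, and $(I_++I_-)(a_j,z)$ is bounded. By (b), $(y,s)\in U$. So, on almost every vertical line, $u$ vanishes at \emph{every} point outside $U$.

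In particular $u=0$ almost everywhere on the open set $X\setminus\overline U$. By \eqref{eq:bdry}, vertical lines meet $\partial U$ in finite sets. So $\partial U$ is a finite union of $C^1$ graphs over open subsets of $\R^{n-1}$ and of cells of dimension at most $n-2$. The latter are polar. On each graph the trace of $u$ is given almost everywhere by its values on vertical lines, so it is zero. Hence the quasi-continuous representative of $u$ vanishes q.e.\ on $X\setminus\overline U$ and on the graphs. Therefore $u\in\ch_0^1(U)$.

Next, for $\chi\in\cci(U)$, \eqref{eq:conv}, \eqref{eq:energy} and the Cauchy--Schwarz inequality give
\[
\Big|\int\bar\chi u\dd\mu_+\Big|=\lim_j\Big|\int V_{+,j}\bar\chi u_j\dd x\Big|\leq C\|\chi\|_{L^2(\mu_+)} .
\]
So $u\in L^2(\mu_+)$, and thus $u\in\cg_\vk$. Finally, $(Q_j+\lambda)(\chi,u_j)=\langle\chi,f\rangle$ for large $j$. Since $g_j\nabla\chi\to g_\vk\nabla\chi$ in $L^2$, relation \eqref{eq:conv} yields $(Q_\vk+\lambda)(\chi,u)=\langle\chi,f\rangle$. By the density of $\cci(U)$ in $\cg_\vk$, we get $u=(H_\vk+\lambda)^{-1}f$.

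Thus $\tau_a(R)\to(H_\vk+\lambda)^{-1}$ weakly along the funnel. So $R$ is strictly tame, and $\tau_\vk(H)=H_\vk$.
\end{proof}

\subsection{Semialgebraic interactions}
Integrals of semialgebraic functions involve logarithms, so for unbounded $V$ the funnel above need not be semialgebraic. We now show that the logarithmic terms can only raise the energy.

\begin{proof}[Proof of Theorem \ref{th:poly}]
We may assume $V\geq0$. Then $V_-=1$, $I_-\leq I_+$ and $\mu_-=\mathrm dx$. By Theorem \ref{th:sing} for $\fS=\Rae$, the limits along polynomial curves exist and their spectra lie in $\sigma_\ess(H)$. By Lemma \ref{lm:gap}, these spectra are empty or half-lines. In view of Theorem \ref{th:known}(iv) and Remark \ref{re:puiseux}, it suffices to find, for each $\vk\in X^\dagger$, a semialgebraic curve $\gamma$ with $\gamma.H\leq H_\vk$ in the sense of forms.

Choose $S$ and the coordinates as in Subsection \ref{ss:funnel}, using Lemma \ref{lm:key} in the semialgebraic structure. For $f=V_+$, the bands and the $w_k$ in Proposition \ref{pr:prim} are semialgebraic. So, on each band, $G$ is either semialgebraic or of the form $\log|w(b,s)|/c(b)$ with $w$ and $c$ semialgebraic. Cut $a+[z]$ into its intersections with the bands. On a piece of the first kind, argue as in Corollary \ref{co:int}. On a piece of the second kind, put $\rho:=\sup|w|/\inf|w|$ and substitute $r=|w|/\inf|w|$. This writes $I_+(a,z)$ as a finite sum of terms
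\begin{equation}\label{eq:terms}
\Lambda\int_0^1\eta\dd r\qquad\text{or}\qquad\Lambda\int_1^\rho\eta\,\frac{\mathrm dr}r ,
\end{equation}
where $\Lambda(a,z)\in[0,\infty]$, $\rho(a,z)\in[2,\infty)$ and $\eta(a,z,r)\in[C^{-1},C]$ are semialgebraic. The cases $\rho<2$, $\rho=\infty$ and $a+[z]\not\subset\Omega$ are written in the first form.

Apply Lemma \ref{lm:key}, in the semialgebraic structure, to $W$, $g$ and all these functions. We get a semialgebraic funnel for $\vk$. Let $\gamma$ be a semialgebraic curve in it, and let $\vk'$ be an ultrafilter containing the tails of $\gamma$. The funnel is also a funnel for $\vk'$. So we can carry out Subsections \ref{ss:funnel} and \ref{ss:form} for both $\vk$ and $\vk'$, with the same $S$, the same coordinates, and the same limits of $W$ and $g$ off $S$. Write $U',\mu_+'$ for the objects attached to $\vk'$. Note that $\gamma.H=H_{\vk'}$.

For almost every $z$, each term in \eqref{eq:terms} has the same limit along $\vk$ and $\vk'$, unless $\Lambda\to0$ and $\rho\to\infty$. In that case, along $\gamma$ we have $\Lambda=O(t^{-\varepsilon})$ and $\rho=O(t^N)$ for some $\varepsilon,N>0$, so the term tends to zero. Hence
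\begin{equation}\label{eq:ineq}
I_{+,\vk'}\leq I_{+,\vk}\quad\text{almost everywhere.}
\end{equation}
This gives $\mu_+'\leq\mu_+$ on $U\cap U'$.

By \eqref{eq:bdry}, $U\setminus U'\subset S$. Let $S'$ now denote the exceptional set for $\vk'$, and let $(y,s)$ lie in a cylinder $B$ that is good for $\vk$. By \eqref{eq:ineq}, the limit of $\Lambda_+(a,z)$ along $\vk'$ is essentially bounded on $\{z:[z]\subset B\}$. By continuity it is finite at every such $z\notin S'$. If $S'_y$ has empty interior, (b) then shows that $(y,s)\in U'$. The remaining $y$ form a definable set of dimension at most $n-2$, and $S$ has finite vertical fibers. So $U\setminus U'$ is polar, and $\ch_0^1(U)\subset\ch_0^1(U')$.

Each $v\in\cg_\vk$ vanishes q.e., hence $\mu_+'$-almost everywhere, outside $U$. Therefore $v\in\cg_{\vk'}$ and $Q_{\vk'}(v)\leq Q_\vk(v)$.
\end{proof}

\section{Examples and a converse}\label{s:ex}

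In the examples $X=\R^2$. Adding free variables gives examples in any dimension.

\begin{example}\label{ex:degree}
Let $N\geq2$ and let $H$ be the Dirichlet Laplacian of
\[
\Omega=\{x_1>0,\ |x_2-x_1^{1/N}|<\pi/2\}.
\]
Along $(t^N,t)$, the limit is the Dirichlet Laplacian of a strip of width $\pi$, so $\sigma_\ess(H)\supset[1,\infty)$. A polynomial curve $(\gamma_1,\gamma_2)$ that stays at bounded distance from $\Omega$ has $\deg\gamma_1=N\deg\gamma_2\geq N$. Along any curve of smaller degree the distance tends to infinity, so the resolvents tend to zero and $\sigma(\gamma.H)=\emptyset$. In particular, all radial limits exist and none of them detects the essential spectrum.
\end{example}

\begin{example}\label{ex:closure}
Let $\fS$ be the semialgebraic structure. Choose $\psi\in\cci((0,1))$ with $0\leq\psi\leq1$ such that $\psi$ equals $1$ at exactly one point, which is irrational. Put
\[
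\varrho(x):=\frac{\log(2+|x_2|)}{\log(2+|x_1|)},\qquad H:=\Delta-\psi(\varrho(q)).
\]
The function $\psi\circ\varrho$ is Lipschitz and its gradient tends to zero at infinity. For rational $r$ the set $\{\varrho<r\}$ is semialgebraic. So $\psi\circ\varrho\in\ct(X)$, and $H$ is affiliated to $\rt(X)$. Along a polynomial curve whose components have degrees $d_1$ and $d_2$, the limit is $\Delta-\psi(d_2/d_1)$, where constants have degree $0$ and $\psi(\infty)=0$. By Remark \ref{re:puiseux}, $\bigcup_\gamma\sigma(\gamma.H)=(-1,\infty)$. So the closure cannot be removed from \eqref{eq:main}.
\end{example}

\begin{example}\label{ex:delta}
Let $V=-x_1$ on $\{x_1>1,\ |x_2|<1/x_1\}$ and $V=0$ elsewhere. The integrals of $|V|$ over vertical lines are at most $2$, so \eqref{eq:rel} holds. The limit of $\Delta+V$ along $(t,0)$ is $\Delta-2\delta(x_2)$, with spectrum $[-1,\infty)$, although the translates of $V$ tend to zero almost everywhere.
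\end{example}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Let $\fS^\circ$ be the structure in (i). It contains the open sets of $\fS$ and the graphs of the continuous definable functions on $X$. So (i) implies (ii) and (iii), by Theorems \ref{th:sing} and \ref{th:main} applied to $\fS^\circ$.

Assume that (i) fails. Miller and Speissegger \cite{MSp} proved that $\fS^\circ$ is o-minimal if every definable open subset of $\R$ has finitely many components. So there is a definable open subset of $\R$ with infinitely many components, and after a semialgebraic homeomorphism we may take it bounded. The reciprocals of the lengths of its components form a definable set $\{b_1<b_2<\cdots\}$. The numbers
\[
m_k:=\max_{i\leq k}\,(b_{i+1}-b_i)^{-1},\qquad d_k:=3m_kb_k
\]
depend definably on $b_k$, and $d_{k+1}-d_k\geq3m_k(b_{k+1}-b_k)\geq3$.

The union $\Omega$ of the disjoint open unit balls centered at the points $(d_k,0,\dots,0)$ is therefore definable. The essential spectrum of its Dirichlet Laplacian is the set of Dirichlet eigenvalues of the unit ball, so (ii) fails. The function $V:=\dist(\cdot,X\setminus\Omega)$ is bounded, Lipschitz and definable. On the first axis it equals $1$ at $d_k$ and $0$ at $d_k+1$. By the Arzel\`a--Ascoli theorem, its translates along this axis have two distinct locally uniform cluster points $V_1$ and $V_2$. Then $\Delta+V_1$ and $\Delta+V_2$ are distinct cluster points of the translates of $\Delta+V$, so (iii) fails.
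\end{proof}

\end{document}
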